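\documentclass{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Poiss}{Poiss}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of cutoff for biased transpositions]{A Short Proof of Cutoff for the Biased Random Transposition Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Nestoridi and Yan that the biased random transposition shuffle has cutoff at time $\frac{1}{2b}N\log N$ with window $N$. We do not diagonalize the shuffle. One operator inequality, coming from star transpositions, reduces the upper bound to a geometric series. The lower bound comes from counting fixed points in the less frequently chosen half of the deck. As a by-product, we find the limit profile, which differs from the conjectured one.
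\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diaconis and Shahshahani~\cite{DS} used the characters of the symmetric group to show that $\frac12 N\log N$ uniformly random transpositions mix a deck of $N$ cards. Their method relies on the step distribution being constant on conjugacy classes. This symmetry is lost when some cards are chosen more often than others.

We study the following model. Let $N=2n$, and split the deck into the halves $A=\{1,\dots,n\}$ and $B=\{n+1,\dots,N\}$. Fix $0<b\le a$ with $a+b=2$, and put
\[
p_x=\frac aN \quad (x\in A),\qquad p_x=\frac bN\quad (x\in B).
\]
One step of the \textbf{biased random transposition shuffle} draws $x$ and $y$ independently from $p$ and applies the transposition $(x\,y)$, where $(x\,x)=\id$. Let $\mu_t$ be the law of the deck after $t$ steps from the identity, let $U$ be the uniform measure on $\fS_N$, and write $d(t)=d_{\TV}(\mu_t,U)$. Our goal is the main theorem of~\cite{NY}, which we state with an explicit constant.

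\begin{Theorem}[Nestoridi--Yan]\label{thm:cutoff}
Let $c>0$. For every $N=2n$ and every integer $t\ge \frac{N}{2b}(\log N+c)$,
\[
d(t)\le 11\,e^{-c}.
\]
If $t=\frac{N}{2b}(\log N-c)+O(1)$, then as $N\to\infty$,
\[
d(t)\ge 1-e^{-\frac12\left(\sqrt{1+\frac12e^c}-1\right)^2}+o(1).
\]
\end{Theorem}

Thus the shuffle has \textbf{cutoff} at $\frac1{2b}N\log N$ with window $N$. Rounding the time down in the upper bound costs at most a factor $e^{2/N}$.

This mixing time was predicted by Bernstein, Bhatnagar and Pak~\cite{BBP}. As recounted in~\cite{NY}, the stopping time in their argument is not a strong stationary time, and we know of no complete proof other than that of~\cite{NY}. That proof computes the spectrum with the Littlewood--Richardson rule and extracts inequalities from the hive model. It then estimates the $\ell_2$ sum separately over seven regions of partitions, two of which are subdivided further by iterating auxiliary maps.

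We replace all of this by one inequality. The \textbf{level} of a partition $\lambda\vdash N$ is the number $j=N-\lambda_1$ of boxes below its first row. Let $S^\lambda$ be the corresponding irreducible representation and $P$ the transition operator.

\begin{Theorem}\label{thm:spectral}
Let $\lambda\vdash N$ have level $j$. Every eigenvalue of $P$ on $S^\lambda$ is at most $1-\theta_j$, where
\[
\theta_j=\frac{bj}{N}\,(2-b\varepsilon_j),\qquad \varepsilon_j=\min\left\{\frac{2(j-1)}N,\,1\right\}.
\]
\end{Theorem}

The idea is to write $p$ as the constant $b/N$ plus a non-negative remainder. The constant part gives uniform random transpositions, the cross terms give star transpositions, and the rest can be dropped. Theorem~\ref{thm:spectral} and the upper bound of Theorem~\ref{thm:cutoff} therefore hold for \emph{any} probability vector $p$ with $\min_x p_x\ge b/N$. We do not assume the theorem of~\cite{DS}, which is the case $b=1$.

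Our argument builds on several earlier ideas. The $\ell_2$ method, and the estimates for dimensions and content sums that we reprove, come from~\cite{DS}. The spectrum of star transpositions was found by Flatto, Odlyzko and Wales~\cite{FOW}, and sums of nested stars are studied in~\cite{AK13,AN}. Comparison of quadratic forms goes back to Diaconis and Saloff-Coste~\cite{DSC}. It is combined with the octopus inequality of~\cite{CLR} in~\cite{AK20,HS,HKS}. The closest result to Theorem~\ref{thm:spectral} is due to Alon~\cite{Alon}. For transpositions with arbitrary rates and spectral gap $\gamma$, he shows that the gap at level $j\le N/2$ is at least a universal constant times $j\gamma$, and also at least $j\gamma$ minus an explicit error. For product weights, Theorem~\ref{thm:spectral} has the sharp constant at low levels and also covers the levels above $N/2$.

For the lower bound we follow~\cite{NY} in using moments of fixed points and the Hellinger bound. However, we count only the fixed points in $B$, which removes the need to know the spectrum. Let $F(\sigma)$ be the number of $x\in B$ with $\sigma(x)=x$.

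\begin{Theorem}\label{thm:fixed}
Let $c\in\mathbb R$ and $t=\frac N{2b}(\log N-c)+O(1)$. As $N\to\infty$, the law of $F$ converges to $\Poiss\left(\frac{1+e^c}2\right)$ under $\mu_t$ and to $\Poiss\left(\frac12\right)$ under $U$.
\end{Theorem}

When $b<1$, this statistic determines the limit profile.

\begin{Theorem}\label{thm:profile}
Let $b<1$, $c\in\mathbb R$ and $t=\frac N{2b}(\log N-c)+O(1)$. Then
\[
d(t)\longrightarrow d_{\TV}\left(\Poiss\left(\tfrac{1+e^c}2\right),\Poiss\left(\tfrac12\right)\right)\quad\text{as }N\to\infty.
\]
\end{Theorem}

The September 2024 version of~\cite{NY} conjectures instead that the limit is $d_{\TV}(\Poiss(1+e^c/2),\Poiss(1))$. At $c=0$, the conjectured value is $2e^{-1}-\frac52e^{-3/2}\approx0.178$ and the true value is $e^{-1/2}-e^{-1}\approx0.239$, so that conjecture is false. For $b=1$, the Poisson limit of the total number of fixed points is due to Matthews~\cite{Matthews}, and the profile to Teyssier~\cite{Teyssier}.

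\subsection{Structure of paper}

Section~\ref{sec:prelim} records the two textbook facts about $\fS_N$ that we use and their first consequences. We prove Theorem~\ref{thm:spectral} in Section~\ref{sec:spectral} and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:fixed} and the lower bound, which completes the proof of Theorem~\ref{thm:cutoff}. Section~\ref{sec:profile} proves Theorem~\ref{thm:profile} and is not used elsewhere.

\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorial Terminology}

We write a partition of level $j$ as $\lambda=(N-j,\tau)$ with $\tau\vdash j$. A \textbf{standard tableau} of shape $\lambda$ is a filling of its Young diagram by $1,\dots,N$ that increases along rows and down columns. Let $f_\lambda$ be the number of these. The \textbf{content} $\ct_T(m)$ is the column index minus the row index of the box of $T$ containing $m$.

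\begin{Lemma}\label{lem:count}
Let $\lambda=(N-j,\tau)$ and $0\le m\le N$. The number of standard tableaux of shape $\lambda$ with $1,\dots,m$ in the first row is at most $\binom{N-m}{j}f_\tau$, with equality if $m\ge j$. In particular $f_\lambda\le\binom Nj f_\tau$, and $f_\lambda\sim N^jf_\tau/j!$ for fixed $\tau$ as $N\to\infty$.
\end{Lemma}

\begin{proof}
Such a tableau is determined by the $j$-subset of $\{m+1,\dots,N\}$ lying below the first row, together with one of its $f_\tau$ standard arrangements. If $m\ge j$, every choice gives a standard tableau, because the entries directly above the second row are at most $j$. For the last assertions, take $m=0$ and $m=j$.
\end{proof}

\subsection{Representation theory of $\fS_N$}

We use the following facts. The second is due to Jucys and Murphy~\cite{Jucys,Murphy}, and both can be found in~\cite{CST}.

\begin{Proposition}\label{prop:facts}
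The irreducible unitary representations $S^\lambda$, $\lambda\vdash N$, satisfy:
\begin{enumerate}
\item The regular representation $\CC[\fS_N]$ is the direct sum of $f_\lambda$ copies of each $S^\lambda$.
\item $S^\lambda$ has an orthonormal basis $(v_T)$, indexed by the standard tableaux of shape $\lambda$, such that $\sum_{y<m}(y\,m)\,v_T=\ct_T(m)\,v_T$ for $1\le m\le N$.
\end{enumerate}
\end{Proposition}

Write $\tr$ and $\tr_\lambda$ for the traces on $\CC[\fS_N]$ and on $S^\lambda$. By (1), every $z=\sum_\sigma z(\sigma)\sigma$ in the group algebra satisfies
\begin{equation}\label{eq:trace}
N!\,z(\id)=\tr z=\sum_{\lambda\vdash N}f_\lambda\tr_\lambda z .
\end{equation}
Applying this to $z=\id$ in $\fS_j$ gives $\sum_{\tau\vdash j}f_\tau^2=j!$.

\subsection{Algebraic interpretation of the shuffle}

We identify $P$ with the element $\sum_{x,y}p_xp_y\,(x\,y)$ of $\CC[\fS_N]$, so that $P^t=\sum_\sigma\mu_t(\sigma)\sigma$. Define
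\[
\nabla_{xy}=1-(x\,y),\qquad D_x=\sum_y\nabla_{xy},\qquad L_m=\sum_{x<y\le m}\nabla_{xy}.
\]
Then $1-P=\sum_{x,y}p_xp_y\nabla_{xy}$ and $\sum_xD_x=2L_N$. For self-adjoint operators, $X\succeq Y$ means that $X-Y$ is positive semidefinite. Transpositions are self-adjoint involutions, so $0\preceq\nabla_{xy}\preceq2$.

\begin{Lemma}\label{lem:basic}
Let $\lambda\vdash N$ have level $j$. On $S^\lambda$:
\begin{enumerate}
\item $D_x\succeq j$ for every $x$.
\item $L_N$ is a scalar $\ell_\lambda$, and $j(N-j+1)\le\ell_\lambda\le jN$.
\item The vectors fixed by $\fS_m$ are spanned by those $v_T$ for which $1,\dots,m$ lie in the first row of $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:facts}(2), $D_N$ has eigenvalues $N-1-\ct_T(N)\ge N-\lambda_1=j$. Every $D_x$ is conjugate to $D_N$, which gives (1). The same proposition gives
\begin{equation}\label{eq:Lm}
L_mv_T=\sum_{i\le m}\bigl(i-1-\ct_T(i)\bigr)\,v_T .
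\end{equation}
For $m=N$ the sum depends only on $\lambda$, so we may evaluate it on the tableau filled row by row. The first row contributes $0$. For $1\le k\le j$, the entry $N-j+k$ has content between $-k$ and $k-2$, so it contributes between $N-j+1$ and $N-j+2k-1$. Summing over $k$ gives (2).

Since each $\nabla_{xy}\succeq0$, the vectors fixed by $\fS_m$ form the kernel of $L_m$. The $i$th summand in~\eqref{eq:Lm} is non-negative, and it vanishes exactly when $i$ occupies the $i$th box of the first row. This gives (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:spectral}}\label{sec:spectral}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Write $p_x=\frac bN+q_x$, so that $q_x\ge0$ and $\sum_xq_x=1-b$. Expanding $p_xp_y$ gives
\begin{equation}\label{eq:split}
1-P=\frac{b^2}{N^2}\cdot 2L_N+\frac{2b}N\sum_xq_xD_x+\sum_{x,y}q_xq_y\nabla_{xy}.
\end{equation}
On $S^\lambda$, Lemma~\ref{lem:basic} gives $D_x\succeq j$. It also gives both $2L_N\succeq2j(N-j+1)$ and $2L_N=\sum_xD_x\succeq Nj$, that is, $2L_N\succeq Nj(2-\varepsilon_j)$. The last sum in~\eqref{eq:split} is positive semidefinite. Hence
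\[
1-P\succeq\frac{b^2j}N(2-\varepsilon_j)+\frac{2b(1-b)j}N=\theta_j. \qedhere
\]
\end{proof}

\begin{Remark}
The octopus inequality~\cite{CLR} gives $ND_x\succeq L_N$. With~\eqref{eq:split}, it shows that $1-P$ dominates $b$ times the corresponding operator for uniform random transpositions. This explains the factor $1/b$ in the mixing time, but we do not need it.
\end{Remark}

\section{Upper Bound}\label{sec:upper}

\subsection{$\ell_2$ bound on total variation}

Let $h_t=N!\,\mu_t$ be the density of $\mu_t$ with respect to $U$. Define
\[
\Omega_j(t)=\sum_{\lambda\text{ of level }j}f_\lambda\sum_{\beta>0}\beta^{2t},\qquad \Omega(t)=\sum_{j\ge1}\Omega_j(t),
\]
where $\beta$ runs over the \emph{positive} eigenvalues of $P$ on $S^\lambda$, with multiplicity.

\begin{Lemma}\label{lem:l2}
For every integer $t\ge1$,
\[
1+4d(t)^2\le\EE_U[h_t^2]\le\bigl(1+e^{-4t/N}\bigr)\bigl(1+\Omega(t)\bigr).
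\]
\end{Lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz. Since $\mu_t(\sigma)=\mu_t(\sigma^{-1})$, Equation~\eqref{eq:trace} gives $\EE_U[h_t^2]=N!\,\mu_{2t}(\id)=\tr P^{2t}$. The positive eigenvalues contribute $1+\Omega(t)$ to this trace, where the $1$ comes from the trivial representation.

Let $s=\sum_xp_x^2\ge1/N$ be the holding probability. The automorphism $\sigma\mapsto\sgn(\sigma)\sigma$ of $\CC[\fS_N]$ sends $P$ to $2s-P$, so the spectrum of $P$ is symmetric about $s$, with multiplicities. Thus each eigenvalue $\beta<0$ is matched with its own eigenvalue $\beta'=2s-\beta\in(0,1]$, and $|\beta|=\beta'-2s\le(1-2/N)\beta'$. The negative eigenvalues therefore contribute at most $e^{-4t/N}(1+\Omega(t))$.
\end{proof}

\subsection{Estimate for $\Omega_j(t)$}

\begin{Lemma}\label{lem:omega}
Write $t=\frac N{2b}(\log N+u)$ with $u\in\mathbb R$. For every $j\ge1$,
\[
\Omega_j(t)\le\frac{(2j-1)^{bj}}{j!}\,e^{-uj(2-b\varepsilon_j)} .
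\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:count}, the sum of $f_\lambda^2$ over level $j$ is at most $\binom Nj^2j!\le N^{2j}/j!$. By Theorem~\ref{thm:spectral}, every positive eigenvalue at level $j$ satisfies
\[
\beta^{2t}\le e^{-2t\theta_j}=(Ne^u)^{-j(2-b\varepsilon_j)}.
\]
So $\Omega_j(t)\le\frac1{j!}N^{bj\varepsilon_j}e^{-uj(2-b\varepsilon_j)}$. Finally, $\varepsilon\mapsto N^\varepsilon$ is convex and $\varepsilon_j\in[0,1]$, so
\[
N^{\varepsilon_j}\le1+(N-1)\varepsilon_j\le2j-1.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

By increasing $c$, we may assume that $t=\frac N{2b}(\log N+c)$. We may also assume that $e^c\ge4e$, since otherwise $11e^{-c}>1$. As $\varepsilon_1=0$, Lemma~\ref{lem:omega} gives $\Omega_1(t)\le e^{-2c}$. As $b\le 1$, $\varepsilon_j\le1$ and $j!\ge(j/e)^j$, it gives $\Omega_j(t)\le(2e^{1-c})^j$ for $j\ge2$. The ratio $2e^{1-c}$ is at most $\frac12$, so
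\[
\Omega(t)\le e^{-2c}+\sum_{j\ge2}(2e^{1-c})^j\le(1+8e^2)\,e^{-2c}.
\]
Since $e^{-4t/N}\le e^{-2c}\le1$, Lemma~\ref{lem:l2} yields
\[
4d(t)^2\le e^{-2c}+2\Omega(t)\le(3+16e^2)\,e^{-2c}.
\]
Hence $d(t)\le6e^{-c}$ in this range, and the upper bound of Theorem~\ref{thm:cutoff} follows. \qed

\section{Lower Bound}\label{sec:lower}

In this section $c\in\mathbb R$ is fixed, $t=\frac N{2b}(\log N-c)+O(1)$, and $N\to\infty$.

\subsection{Asymptotics of fixed points}

Fix $k\ge1$. Let $H=\fS_{N-k}$ be the subgroup fixing each of the last $k$ cards. These cards lie in $B$ when $N$ is large. Implicit constants may depend on $k$, $b$ and $c$.

\begin{Lemma}\label{lem:return}
Let $\lambda$ have level $j\le k$, and let $v\in S^\lambda$ be a unit vector fixed by $H$. Then, uniformly in $\lambda$ and $v$,
\[
\langle v,P^tv\rangle=(1+o(1))\left(\frac{e^c}N\right)^j .
\]
\end{Lemma}

\begin{proof}
For $y<m$, put $g_{ym}=\langle v,\nabla_{ym}v\rangle\in[0,2]$. Since $v$ is fixed by $H$, we have $g_{ym}=0$ if $m\le N-k$. If $m>N-k$, then $p_m=b/N$, and conjugating by $H$ shows that $g_{ym}=g_{1m}$ for all $y\le N-k$. Both $p$ and the uniform distribution give $\{1,\dots,N-k\}$ mass $1-O(1/N)$. Hence, for $m>N-k$,
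\[
\sum_{y<m}p_y\,g_{ym}=g_{1m}+O(1/N)=\frac1N\sum_{y<m}g_{ym}+O(1/N).
\]
Multiply by $2p_m=2b/N$ and sum over these $k$ values of $m$. By Lemma~\ref{lem:basic}(2),
\[
\langle v,(1-P)v\rangle=\frac{2b}{N^2}\,\ell_\lambda+O(N^{-2})=\frac{2bj}N+O(N^{-2}).
\]
Since $p_x\le2/N$, we have $1-P\preceq 8L_N/N^2\preceq8k/N$ on $S^\lambda$. So $P\succeq0$ on $S^\lambda$ for large $N$. Jensen's inequality, applied in an eigenbasis of $P$, and Theorem~\ref{thm:spectral} now give
\[
\langle v,Pv\rangle^t\le\langle v,P^tv\rangle\le(1-\theta_j)^t .
\]
Both outer terms have the form $\bigl(1-2bj/N+O(N^{-2})\bigr)^t$, which is $(1+o(1))(e^c/N)^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Write $(x)_k=x(x-1)\cdots(x-k+1)$. Then $(F)_k$ counts ordered $k$-tuples of distinct fixed points in $B$. The measure $\mu_t$ is invariant under conjugation by permutations of $B$, so $\EE_{\mu_t}[(F)_k]=(n)_k\,\mu_t(H)$.

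The element $\Pi=\frac1{|H|}\sum_{\sigma\in H}\sigma$ acts as the orthogonal projection onto the vectors fixed by $H$. The coefficient of $\id$ in $\Pi P^t$ is $\mu_t(H)/|H|$. Equation~\eqref{eq:trace} and Lemma~\ref{lem:basic}(3) therefore give
\[
\EE_{\mu_t}[(F)_k]=\frac{(n)_k}{(N)_k}\sum_\lambda f_\lambda\tr_\lambda(\Pi P^t)=\frac{(n)_k}{(N)_k}\sum_\lambda f_\lambda\sum_T\langle v_T,P^tv_T\rangle,
\]
where $T$ runs over the standard tableaux of shape $\lambda$ with $1,\dots,N-k$ in the first row. Only the shapes $\lambda=(N-j,\tau)$ with $j\le k$ occur. By Lemma~\ref{lem:count}, for large $N$ each has $\binom kjf_\tau$ such tableaux, and $f_\lambda\sim N^jf_\tau/j!$. By Lemma~\ref{lem:return},
\[
\EE_{\mu_t}[(F)_k]\longrightarrow2^{-k}\sum_{j=0}^k\binom kje^{cj}\sum_{\tau\vdash j}\frac{f_\tau^2}{j!}=\left(\frac{1+e^c}2\right)^k .
\]
Also $\EE_U[(F)_k]=(n)_k/(N)_k\to2^{-k}$. The $k$th factorial moment of $\Poiss(r)$ is $r^k$, so the method of moments~\cite[Section 30]{Billingsley} gives both limits.
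\end{proof}

\subsection{Proof of the lower bound}

Put $x=e^c/2$. Applying $F$ cannot increase total variation distance, so Theorem~\ref{thm:fixed} gives
\[
d(t)\ge d_{\TV}\left(\Poiss(\tfrac12+x),\Poiss(\tfrac12)\right)+o(1).
\]
If $\pi$ and $\pi'$ are Poisson laws with means $r$ and $r'$, then
\[
1-d_{\TV}(\pi,\pi')=\sum_i\min\{\pi(i),\pi'(i)\}\le\sum_i\sqrt{\pi(i)\pi'(i)}=e^{-\frac12(\sqrt r-\sqrt{r'})^2}.
\]
By concavity of the square root, $\sqrt{1/2+x}-\sqrt{1/2}\ge\sqrt{1+x}-1$. This gives the lower bound and completes the proof of Theorem~\ref{thm:cutoff}. \qed

\section{Limit Profile}\label{sec:profile}

Let $b<1$, and let $t$ be as in Section~\ref{sec:lower}. We show that $h_t$ is close in $\ell_2$ to a function of $F$ by matching second moments. This is the device behind small subgraph conditioning~\cite{Janson}. For $b=1$, approximations of $\mu_t$ in terms of fixed points appear in~\cite{Teyssier,JS}.

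\begin{Lemma}\label{lem:second}
We have $\limsup_{N\to\infty}\EE_U[h_t^2]\le\exp(e^{2c}/2)$.
\end{Lemma}

\begin{proof}
Fix $j\ge1$ and let $\lambda=(N-j,\tau)$. We now keep the last term of~\eqref{eq:split}. Since $q_x=(a-b)/N$ on $A$ and $q_x=0$ on $B$, we get
\[
1-P\succeq\theta_j+\frac{2(a-b)^2}{N^2}L_n\quad\text{on }S^\lambda .
\]
By~\eqref{eq:Lm}, the eigenvalue of $L_n$ on $v_T$ is $\ell_\nu$, where $\nu\vdash n$ is the shape occupied by $1,\dots,n$. If $\nu$ has level $i\ge1$, then Lemma~\ref{lem:basic}(2) for $\fS_n$ gives $\ell_\nu\ge i(n-i+1)\ge n$. By Lemma~\ref{lem:count}, at most $\binom njf_\tau$ tableaux have $\nu=(n)$. By the min-max principle, all but at most $\binom njf_\tau$ eigenvalues of $1-P$ on $S^\lambda$ are at least $\theta_j+(a-b)^2/N$. Therefore
\[
\Omega_j(t)\le j!\binom Nj\left[\binom nj+\binom Nje^{-2t(a-b)^2/N}\right]e^{-2t\theta_j}\longrightarrow\frac1{j!}\left(\frac{e^{2c}}2\right)^j .
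\]
For large $N$, Lemma~\ref{lem:omega} bounds every $\Omega_j(t)$ by $(2j)^{bj}e^{2j(|c|+1)}/j!$, which is summable because $b<1$. Dominated convergence and Lemma~\ref{lem:l2} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $Z$ have law $\Poiss(\frac12)$. The density of $\Poiss(\frac{1+e^c}2)$ with respect to this law is $\phi(i)=e^{-e^c/2}(1+e^c)^i$, and $\EE[\phi(Z)^2]=\exp(e^{2c}/2)$. Let $\phi_K(i)=\phi(i)\mathbf 1_{\{i\le K\}}$. By Theorem~\ref{thm:fixed}, both $\EE_U[h_t\,\phi_K(F)]=\EE_{\mu_t}[\phi_K(F)]$ and $\EE_U[\phi_K(F)^2]$ converge to $\EE[\phi_K(Z)^2]$. Expanding the square and using Lemma~\ref{lem:second}, we get
\[
\limsup_{N\to\infty}\EE_U\bigl[(h_t-\phi_K(F))^2\bigr]\le\EE[\phi(Z)^2]-\EE[\phi_K(Z)^2]=:\eta_K .
\]
So $2d(t)=\EE_U|h_t-1|$ is within $\sqrt{\eta_K}+o(1)$ of $\EE_U|\phi_K(F)-1|$, which converges to $\EE|\phi_K(Z)-1|$. As $K\to\infty$ we have $\eta_K\to0$. Hence $d(t)\to\frac12\EE|\phi(Z)-1|$, which is the stated distance between Poisson laws.
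\end{proof}

\end{document}
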